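\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{LRconj}{Li--Roberts conjecture}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bb}{\overline{B}}

\title{Taut foliations from satellite patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Roberts conjectured that, for every non-trivial knot in $S^3$, each rational slope in $(-1,1)$ is the boundary slope of a coorientable taut foliation of the knot exterior. We prove this for all satellite knots whose pattern has wrapping number equal to its winding number. The companion is arbitrary, and no fibering or diagrammatic hypothesis is made. More generally, if the pattern has winding number $w\geq 1$ and wrapping number $N$, we obtain all rational slopes in $(-w/N,w/N)$. We do not prove the conjecture for all knots.

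As an application, we construct coorientable taut foliations on new families of toroidal homology spheres.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

We call a codimension-one foliation of a compact $3$-manifold \emph{taut} if each of its leaves is crossed by a closed transversal. Our foliations are coorientable and transverse to the boundary. They are constructed as topological foliations, and by \cite{Cal} they can be isotoped to have smooth leaves and a continuous tangent plane field.

The $L$-space conjecture \cite{BGW,J} predicts that an irreducible rational homology sphere has a coorientable taut foliation exactly when it is not an $L$-space, and exactly when its fundamental group is left-orderable. Surgeries on knots are a basic test case. There, one looks for foliations of the knot exterior that can be capped off in the filling.

\begin{defn}
A rational slope $r$ on a knot $K\subset S^3$ is \emph{strongly realised} if the exterior of $K$ has a coorientable taut foliation that restricts to a foliation of the boundary torus by circles of slope $r$.
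\end{defn}

If $r$ is strongly realised, then the surgery $S^3_r(K)$ has a coorientable taut foliation. Gabai proved that the slope $0$ is strongly realised on every non-trivial knot \cite{G3}. Li and Roberts extended this to the rational slopes in some interval $(-a,b)$ around $0$ \cite{LR}. Their interval depends on the knot and on a sutured manifold hierarchy of its exterior. They proposed that it can be taken to be uniform.

\begin{LRconj}[\cite{LR}]
On every non-trivial knot in $S^3$, all rational slopes in $(-1,1)$ are strongly realised.
\end{LRconj}

The two trefoils show that neither endpoint can be included. The conjecture holds for hyperbolic fibered knots by work of Roberts \cite{R1,R2}. Larger sets of slopes are known for several families, including positive braid knots \cite{Kri,Nie}, $(1,1)$-knots that are not $L$-space knots \cite{Lyu}, and composite knots with a suitable summand \cite{DR}. These constructions start from a fibration or from explicit combinatorial data. The contact methods of Massoni and Zung \cite{Mas,MZ} are much more general, and in particular recover an interval around $0$ for every non-trivial knot, but that interval again depends on the knot.

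The main theorem of this paper gives an explicit interval for satellite knots. We first fix some terminology.

\begin{defn}
Let $V$ be a tubular neighbourhood of a non-trivial knot $C$. A knot $K\subset \operatorname{int} V$ is a \emph{satellite} with \emph{companion} $C$ and \emph{pattern} $(V,K)$ if it neither lies in a ball in $V$ nor is isotopic in $V$ to $C$. The \emph{winding number} $w\geq 0$ is the absolute value of the algebraic intersection number of $K$ with a meridian disc of $V$. The \emph{wrapping number} $N\geq 1$ is the minimal geometric intersection number. We say that $K$ is a \emph{coherent satellite} if $N=w$.
\end{defn}

Coherent patterns are the closures of tangles in $D^2\times[0,1]$ all of whose strands run from the bottom to the top. The strands may be knotted and linked in any way.

\begin{teo}\label{thm: main}
Let $K$ be a satellite knot with winding number $w\geq 1$ and wrapping number $N$. Then every rational slope $r$ with $|r|<w/N$ is strongly realised on $K$. In particular, the Li--Roberts conjecture holds for all coherent satellites.
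\end{teo}

\begin{rem}
Foliations on a satellite exterior are usually obtained by gluing, and this requires knowledge of the slopes of the companion. For instance, foliations built from norm-minimising surfaces in the pattern space pair the slope $r$ on $K$ with the slope $r/w^2$ on $C$. The interval they give is therefore limited by the Li--Roberts interval of $C$. Our proof uses only that $C$ is non-trivial.
\end{rem}

\begin{rem}
Theorem \ref{thm: main} falls short of the full conjecture. It says nothing about hyperbolic knots or about patterns with $w=0$, and when $N>w$ it gives a proper subinterval of $(-1,1)$.
\end{rem}

\begin{example}
Let $K$ be the $(2,1)$-cable of $C$, so that $N=w=2$. Then $S^3_1(K)\cong S^3_{1/4}(C)$ by \cite{Gor}. So the version of Theorem \ref{thm: main} with a closed interval would give a taut foliation on the $1/4$-surgery of every non-trivial knot.
\end{example}

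\subsection{Applications to homology spheres.}
Toroidal homology spheres that are irreducible have left-orderable fundamental group \cite{BGH}, and so they are expected to have coorientable taut foliations. The basic examples are \emph{splices}, obtained by gluing two knot exteriors so that each meridian is identified with the other longitude. A refinement of Theorem \ref{thm: main} gives the following.

\begin{teo}\label{thm: splices}
Let $K$ be a coherent satellite with winding number at least two.
\begin{itemize}
\item The slope $1/n$ is strongly realised on $K$ for all non-zero integers $n$, with at most one exception, which is $n=1$ or $n=-1$.
\item If the Li--Roberts conjecture holds for a non-trivial knot $K'$, then the splice of $K$ and $K'$ has a coorientable taut foliation. In particular, $K'$ can be any coherent satellite.
\end{itemize}
\end{teo}

\textbf{Outline of main proof and structure of paper.}
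Let $P$ be the exterior of $K$ in $V$. Let $\varphi$ be the class of a Seifert surface for the pattern, and let $\delta$ be the class of a punctured meridian disc. The Thurston norm is convex and integral, and this forces $\delta+m\varphi$ to share a face with $\varphi$ for some $m\leq N-1$. Surfaces in these two classes form a branched surface in $P$ whose boundary on $K$ realises the slopes in $(0,w/(m+1))$.

The surfaces it carries do not extend over the companion exterior. We attach their boundaries to annuli in $\partial V$ instead, and we attach these annuli to a Seifert surface of $K$. Along each circle of attachment there are two possible arrangements. Using the first everywhere can create a half sink disc, and using the second everywhere would make the branched surface carry $\partial V$. A combination avoids both problems, and we conclude with Li's theorem on laminar branched surfaces.

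Section \ref{sec: background} contains the background. In Section \ref{sec: norm} we prove the estimate on the Thurston norm and compute two examples. Theorem \ref{thm: main} is proved in Section \ref{sec: proof}, and Theorem \ref{thm: splices} in Section \ref{sec: applications}.

\section{Background on branched surfaces and sutured manifolds}\label{sec: background}

In this section $X$ is the exterior of a non-trivial knot in $S^3$. All surfaces and branched surfaces are cooriented. We refer to \cite{GO,L1} for branched surfaces and to \cite{G1} for sutured manifolds.

\subsection{Branched surfaces}
A branched surface $B$ has a neighbourhood $N_B$ fibered by intervals, with horizontal boundary $\partial_hN_B$ and vertical boundary $\partial_vN_B$. The \emph{exterior} of $B$ is the closure of the complement of $N_B$. The branch locus cuts $B$ into \emph{sectors}. Along each arc of the branch locus two sheets merge into one, and the \emph{cusp direction} points into the single sheet.

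An \emph{exit} of a sector is an arc of the branch locus in its boundary along which the cusp direction points out of the sector. A disc sector with no exit is a \emph{sink disc} if it misses $\partial X$, and a \emph{half sink disc} otherwise.

A component $D^2\times[0,1]$ of the exterior, with horizontal boundary $D^2\times\{0,1\}$, is a \emph{trivial bubble} if the projection to $B$ is injective on $\operatorname{int}D^2\times\{0,1\}$. We will only use that a component facing both sides of some sector is not a trivial bubble.

\begin{defn}[\cite{L1,L2}]\label{def: laminar}
A branched surface $B\subset X$ with exterior $W$ is \emph{laminar} if it has no trivial bubbles and:
\begin{enumerate}
\item $\partial_hN_B$ is incompressible and $\partial$-incompressible in $W$, and none of its components is a sphere or a disc properly embedded in $X$;
\item $W$ contains no monogon;
\item $W$ is irreducible, and $W\cap\partial X$ is incompressible in $W$;
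\item $B$ contains no Reeb branched surface;
\item $B$ has no sink discs and no half sink discs.
\end{enumerate}
\end{defn}

Condition (2) is automatic for cooriented branched surfaces. Condition (4) holds whenever $B$ carries no torus and no properly embedded annulus.

\subsection{Sutured manifolds}
Suppose that $\partial X\setminus\partial B$ is a union of bigons. Then the exterior $W$ of $B$ is a sutured manifold, with $\gamma=\partial_vN_B\cup(W\cap\partial X)$ and $R(\gamma)=\partial_hN_B$.

A decomposing surface $\Sigma\subset W$ can be \emph{attached} to $B$ by making it tangent to $B$ along its boundary, compatibly with the coorientations. The new cusp directions point out of $\Sigma$, and the exterior of the result is the decomposition of $W$ along $\Sigma$. Where $\partial\Sigma$ runs along the core of $\partial_vN_B$, it is first pushed into $\partial_hN_B$. It then gives a branch curve parallel to the old one, with the same cusp direction. This construction is due to Gabai \cite{G3}; see also \cite[Section 3]{LR}.

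We need the following standard facts.

\begin{teo}[Gabai {\cite[Sections 3 and 4]{G1}}]\label{thm: Gabai}\leavevmode
\begin{enumerate}
\item Let $M$ be a compact, oriented, irreducible $3$-manifold bounded by incompressible tori. Let $Z\subset M$ be an incompressible norm-minimising surface without closed components, meeting each boundary torus in coherently oriented essential curves. Then the decomposition of $(M,\partial M)$ along $Z$ is taut.
\item Decomposing a taut sutured manifold along product discs and incompressible product annuli gives a taut sutured manifold.
\item A connected taut sutured manifold with non-empty annular sutures can be reduced to a product by finitely many taut decompositions. Each decomposing surface $\Sigma$ can be taken connected and non-separating, with non-empty boundary, and \emph{well-groomed}: it meets each component of $R(\gamma)$ in a possibly empty family of parallel, coherently oriented, non-separating curves or arcs.
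\end{enumerate}
\end{teo}

Part (2) is \cite[Lemma 3.12]{G1}. Part (3) is \cite[Theorem 4.2]{G1}, whose decomposing surfaces are the homologically non-trivial ones of \cite[Theorem 3.13]{G1}.

\subsection{Train tracks and rational slopes}
A \emph{weight system} on an oriented train track $\tau\subset\partial X$ assigns non-negative numbers to the branches, subject to the switch conditions. It determines a class in $H_1(\partial X;\mathbb{R})$. A rational slope is \emph{realised} by $\tau$ if $\tau$ fully carries a family of curves of that slope. If no non-zero weight system is null-homologous, then every positive rational weight system gives such a family, whose slope is that of its homology class.

\begin{teo}[Li \cite{L2}; see also {\cite[Theorem 2.2]{LR}}]\label{thm: Li}
Let $B\subset X$ be a laminar branched surface such that $\partial X\setminus\partial B$ is a union of bigons. Let $r$ be a rational slope realised by $\partial B$, and suppose that $B$ carries no torus bounding a solid torus in the filling $X(r)$. Then $B$ fully carries a lamination that meets $\partial X$ in closed curves of slope $r$.
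\end{teo}

\section{The Thurston norm of a pattern, and two examples}\label{sec: norm}

From now on $K\subset V$ is a satellite with winding number $w\geq1$ and wrapping number $N$. We write its exterior as
\[
X=P\cup_T X_C,
\]
where $T=\partial V$ and $X_C$ is the exterior of the companion. The manifold $P$ is irreducible, and its boundary $\partial X\sqcup T$ is incompressible.

Let $\mu,\lambda\subset\partial X$ and $\mu_C,\lambda_C\subset T$ be the meridians and Seifert longitudes of $K$ and $C$. We orient them so that $\lambda=w\lambda_C$ and $\mu_C=w\mu$ in $H_1(P)$. Since $P\subset S^3$, closed surfaces vanish in $H_2(P,\partial P)$, and a class in this group is determined by its boundary. We define $\varphi$ and $\delta$ by
\[
\partial\varphi=\lambda-w\lambda_C,\qquad \partial\delta=w\mu-\mu_C .
\]
We denote by $x$ the Thurston norm on $H_2(P,\partial P;\mathbb{R})$, which is a seminorm \cite{Th}.

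\begin{defn}
A properly embedded surface $Z\subset P$ is \emph{efficient} if it has no closed components, meets each torus of $\partial P$ in coherently oriented essential curves, and satisfies $-\chi(Z)=x([Z])$.
\end{defn}

Every non-zero integral class has an efficient representative. To find one, start from a norm-minimising surface, cap off the inessential boundary curves, join adjacent boundary curves of opposite orientation by annuli, and discard the closed components.

Efficient surfaces are incompressible. Indeed, a compression would create no spheres, since there are no closed components, and no discs, since $\partial P$ is incompressible. It would therefore lower the norm.

For integers $m\geq0$ we set
\[
f_\pm(m)=x(\pm\delta+m\varphi)-m\,x(\varphi).
\]
The eventual linearity of the norm along such a ray is familiar from the study of twist families \cite{BM}. We need a bound on where the linearity begins.

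\begin{lemma}\label{lemma: convexity}
There is a least integer $m_\pm\geq0$ such that $f_\pm(m)=f_\pm(m_\pm)$ for all $m\geq m_\pm$. Moreover,
\[
m_++m_-\leq x(\delta)\leq N-1 .
\]
\end{lemma}

\begin{proof}
By the triangle inequality, $f_\pm$ is convex, non-increasing and bounded below by $-x(\delta)$.

An efficient surface in the class $\varphi$ has $w+1$ boundary components, and one in the class $\pm\delta+m\varphi$ has $\gcd(w,m)+1$. The Euler characteristic of an orientable surface has the parity of the number of its boundary components. Since $\gcd(w,m)\equiv w+m+wm \pmod 2$, we obtain
\[
f_\pm(m)\equiv (w+m+wm+1)-m(w+1)\equiv w+1\pmod 2 .
\]
The differences $f_\pm(m)-f_\pm(m+1)$ thus form a non-increasing sequence of non-negative even integers with finite sum. So they vanish from some index $m_\pm$ on, and they are at least $2$ before it. For large $m$ this gives $2m_\pm\leq x(\delta)-f_\pm(m)$. On the other hand,
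\[
f_+(m)+f_-(m)=x(\delta+m\varphi)+x(-\delta+m\varphi)-x(2m\varphi)\geq0 .
\]
Adding the two estimates, we find $m_++m_-\leq x(\delta)$.

Finally, a meridian disc of $V$ meeting $K$ in $N$ points gives a surface in the class $\pm\delta$ with Euler characteristic $1-N$.
\end{proof}

In Section \ref{sec: proof} we obtain all rational slopes in the interval
\[
I(V,K)=\Big(-\frac{w}{m_-+1},\ \frac{w}{m_++1}\Big).
\]
The next two examples only serve as illustrations. In both, the piece of $X$ adjacent to $K$ is Seifert fibered, and its foliations can also be studied by the methods of \cite{BC}.

\begin{example}
Let $K=K_0\# C$ with $K_0$ non-trivial, and let $T$ be the swallow-follow torus. Then $w=N=1$, so that $m_+=m_-=0$ and $I(V,K)=(-1,1)$.
\end{example}

\begin{example}
Let $K$ be the $(w,q)$-cable of $C$, with $w\geq2$ and $q\geq1$. Then $P$ is Seifert fibered over an annulus with one cone point of order $w$, and the fiber has slope $wq$ on $K$. It follows that $x(\pm\delta+m\varphi)=(w-1)|mq\mp1|$ and $x(\varphi)=(w-1)q$. Hence $m_+=1$, $m_-=0$ and $I(V,K)=(-w,w/2)$.
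\end{example}

\section{Proof of the main theorem}\label{sec: proof}

By Lemma \ref{lemma: convexity}, the interval $I(V,K)$ contains $(-w/N,w/N)$. So Theorem \ref{thm: main} is a consequence of the following statement.

\begin{teo}\label{thm: refined}
Every rational slope in $I(V,K)$ is strongly realised on $K$.
\end{teo}

The slope $0$ is given by \cite{G3}. We treat the positive slopes and write $m=m_+$. For the negative slopes, replace $\delta$ by $-\delta$ and $m_+$ by $m_-$ throughout.

We build three branched surfaces in turn: $B_P$ in the pattern space, an extension $\Bb$ to $X$, and finally $B$, whose exterior is a product.

\subsection{The branched surface $B_P$}
Fix an efficient surface $F$ in the class $\varphi$. Its boundary consists of one longitude of $K$ and $w$ longitudes $c_1,\dots,c_w$ on $T$. The surface $F$ is connected, because a non-empty family of coherently oriented longitudes of $T$ does not bound in $V$. It is not an annulus, because otherwise $w=1$ and $K$ would be isotopic to the core of $V$.

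Consider the efficient surfaces in the class $\delta+m\varphi$ that are transverse to $F$ and whose boundary meets $\partial F$ minimally. Among them, choose $S$ so that $F\cap S$ has as few components as possible. By the definition of $m$,
\begin{equation}\label{eq: additive}
x(k[F]+[S])=-k\chi(F)-\chi(S)\qquad\text{for all integers }k\geq0 .
\end{equation}
The closures of the components of $F\setminus S$ and of $S\setminus F$, in the path metric, will be called \emph{faces}.

\begin{lemma}\label{lemma: intersection}
The intersection $F\cap S$ consists of arcs $a_1,\dots,a_w$, where $a_i$ joins $\partial X$ to $c_i$, and of circles that are homotopically non-trivial in $P$. Exactly one face $F_0$ of $F$ meets $\partial P$. It is adjacent to every $c_i$ and to both sides of every $a_i$. No face disjoint from $\partial P$ is a disc.
\end{lemma}

\begin{proof}
On $\partial X$ the curves $\partial F$ and $\partial S$ meet in $w$ points, all of the same sign. On $T$ they also meet in $w$ points of the same sign, one on each $c_i$. The two endpoints of an arc of $F\cap S$ have opposite signs in $\partial P$, so each arc joins the two tori.

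Both surfaces are incompressible and $P$ is irreducible. The usual innermost disc argument would therefore remove any null-homotopic circle of intersection by an isotopy of $S$, contrary to minimality. This also proves the last assertion.

The set $\partial F\cup a_1\cup\dots\cup a_w$ is connected, so it lies in one component of $F$ cut along the circles. The arcs join one boundary curve to $w$ distinct others. Hence they do not disconnect this component, and cutting along them gives $F_0$.
\end{proof}

Cut $S$ along $F$, and attach the faces of $S$ to $F$. Each component $e$ of $F\cap S$ then occurs twice as an attaching curve: once for the sheet on the negative side of $F$, and once for the sheet on the positive side. We call these the \emph{lower} and \emph{upper} copies, and denote them by $e$ and $e'$.

The cusp directions of $e$ and $e'$ are opposite. To see this, take local coordinates in which $F=\{z=0\}$ and $S=\{y=0\}$, cooriented by $\partial_z$ and $\partial_y$. After smoothing, both sheets of $S$ are graphs on which $z$ decreases with $y$. So the lower sheet merges into $F$ in the direction $-\partial_y$, and the upper sheet in the direction $\partial_y$.

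We keep $e$ fixed and slide $e'$ a little in the direction of its own cusp. The two copies now bound a thin \emph{strip} in $F$, and both cusp directions point out of it. Doing this for every $e$ gives a branched surface $B_P\subset P$, whose sectors are the faces and the strips.

For integers $k\geq t\geq0$, the weights
\begin{equation}\label{eq: weights}
k\ \text{ on the faces of }F,\qquad t\ \text{ on the faces of }S,\qquad k-t\ \text{ on the strips}
\end{equation}
satisfy the branch equations. They define a surface in the class $k[F]+t[S]$ with Euler characteristic $k\chi(F)+t\chi(S)$. For $k=t=1$ this is the oriented cut-and-paste sum $F+S$.

\begin{lemma}\label{lemma: BP closed}
The branched surface $B_P$ carries no closed surface.
\end{lemma}

\begin{proof}
Suppose that $B_P$ carries a closed connected surface $Z$. It separates $S^3$, and every fiber of $N_{B_P}$ crosses it in the positive direction. So no fiber meets $Z$ twice, and all weights of $Z$ are $0$ or $1$. Let $Z_F\subset F$ and $Z_S\subset S$ be the unions of the faces of weight one. These faces miss $\partial P$, so they have non-positive Euler characteristic by Lemma \ref{lemma: intersection}. For the same reason, $B_P$ carries no sphere.

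\emph{The faces of $Z$ are annuli.} Subtract the weights of $Z$ from the weights \eqref{eq: weights} with $k=2$ and $t=1$. The result is non-negative, and it defines a surface $Z'$ in the class $2[F]+[S]$. This surface has no sphere components. It has no disc components either, since its boundary curves are essential. By \eqref{eq: additive},
\[
-2\chi(F)-\chi(S)\leq-\chi(Z')=-2\chi(F)-\chi(S)+\chi(Z).
\]
Hence $\chi(Z)\geq0$, and every face of $Z$ is an annulus. By the branch equations $Z_F$ is non-empty. Each of its components is an annulus in the interior of $F$.

\emph{Reducing the intersection.} Consider the relative cycle $S-Z_S-Z_F$. It is homologous to $S$ and has the same boundary. By the branch equations, at a circle $e$ of $F\cap S$ lying in $Z_F$ there are three possibilities.
\begin{itemize}
\item The circle $e$ lies in $\partial Z_F$. Then exactly one of the two sheets of $S$ at $e$ belongs to $Z_S$, and the cycle turns from the other sheet into $-Z_F$.
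\item The circle $e$ is interior to $Z_F$ and its strip has weight zero. Then both sheets of $S$ belong to $Z_S$, and near $e$ the cycle is just $-Z_F$.
\item The circle $e$ is interior to $Z_F$ and its strip has weight one. Then neither sheet of $S$ belongs to $Z_S$, and $S$ crosses $-Z_F$ along $e$.
\end{itemize}
Push each annulus of $-Z_F$ off $F$. It can be made disjoint from $F$ if the sheets at its two ends lie on the same side of $F$, and otherwise it can be made to meet $F$ in a single circle. Resolve the crossings of the third kind by oriented cut-and-paste, away from $F$.

We obtain an embedded surface $S^*$ with $\chi(S^*)=\chi(S)$. For each component of $Z_F$, at least two circles of intersection with $F$ have been replaced by at most one. All cutting and pasting took place along homotopically non-trivial circles, so $S^*$ has no sphere components. After discarding its closed components it is therefore efficient, and this contradicts the choice of $S$.
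\end{proof}

\begin{lemma}\label{lemma: WP taut}
The sutured manifold $W_P$, obtained by decomposing $(P,\partial P)$ along $F$ and then along the faces of $S$, is taut.
\end{lemma}

\begin{proof}
The surface $F+S$ has no closed components by Lemma \ref{lemma: BP closed}. Its boundary curves are essential and coherently oriented, because $\partial F$ and $\partial S$ meet minimally. By \eqref{eq: additive} it is efficient, and so the decomposition along it is taut.

At each component of $F\cap S$, the cut-and-paste operation joins two opposite quadrants. Separating them again amounts to decomposing along a product disc or a product annulus, and the result is $W_P$. The annuli are incompressible by Lemma \ref{lemma: intersection}. We conclude by Theorem \ref{thm: Gabai}(2).
\end{proof}

\subsection{The branched surface $\Bb$}
Let $R_1,\dots,R_w\subset X_C$ be parallel copies of a minimal genus Seifert surface of $C$, with $\partial R_i=c_i$. Then
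\[
R=F\cup R_1\cup\dots\cup R_w
\]
is a Seifert surface of $K$. It cuts $T$ into annuli $A_1,\dots,A_w$, where $A_i$ leaves $c_i$ on the positive side of $R$. These are product annuli in $X$ cut along $R$.

We coorient $T$ and attach the annuli $A_i$ to $R$. As before, each circle occurs as a lower copy $c_i$ and an upper copy $c_i'$, with opposite cusp directions. We choose the coorientation of $T$ so that the cusp direction of $c_i$ points towards $R_i$. Then that of $c_i'$ points towards $F$.

On the pattern side, the exterior of this branched surface is the decomposition of $P$ along $F$. We attach the faces of $S$ in it. Their boundary runs across each $A_i$ in one essential arc. On $R$, the arc $a_i$ ends on $c_i$ and the arc $a_i'$ ends on $c_i'$.

It remains to put the upper attaching curves in general position with respect to the lower ones. We do so by an isotopy on the positive side of $R$, which does not change the exterior.
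\begin{itemize}
\item The upper copy of each component of $F\cap S$ is slid in the direction of its cusp, as for $B_P$.
\item Each $c_i'$ is slid in the direction of its cusp, that is, into $F$, with one exception: \emph{if $w\geq2$, then $c_w'$ is slid the other way, into $R_w$.}
\end{itemize}
The arcs $a_i'$ are shortened or lengthened accordingly. In the ordinary case $a_i$ crosses $c_i'$ once before it ends on $c_i$. In the exceptional case $a_w'$ crosses $c_w$ once before it ends on $c_w'$. There are no other crossings between upper and lower curves.

We denote the resulting branched surface by $\Bb$. Its sectors are:
\begin{enumerate}[$a)$]
\item the faces of $S$, and the annuli $A_i$, each cut along one arc;
\item the strips;
\item the annuli $E_i\subset R$ between $c_i$ and $c_i'$, each cut along one arc, which is part of $a_i$ or of $a_w'$;
\item the surfaces $R_i$;
\item the faces of $F$.
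\end{enumerate}

\begin{prop}\label{prop: Bbar}
The branched surface $\Bb$ has the following properties.
\begin{enumerate}
\item Its exterior is a taut sutured manifold.
\item It has no sink discs and no half sink discs.
\item It has no trivial bubbles.
\item It carries no closed surface.
\item The complement of $\partial\Bb$ in $\partial X$ is a union of bigons. No non-zero weight system on $\partial\Bb$ is null-homologous, and $\partial\Bb$ realises every rational slope in $(0,w/(m+1))$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The exterior is the disjoint union of $W_P$ and of the decomposition of $X_C$ along $R_1\cup\dots\cup R_w$. These are taut by Lemma \ref{lemma: WP taut} and Theorem \ref{thm: Gabai}(1).

(2) The sectors of type $a)$ have exits where they are attached to $R$, and the strips have exits by construction. The sector $E_i$ lies on both sides of the arc along which it is cut, so one side of this arc is an exit. The surfaces $R_i$ are not discs, because $C$ is non-trivial. By Lemma \ref{lemma: intersection}, the only face of $F$ that can be a disc is $F_0$.

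If $w\geq2$, then $F_0$ has a boundary arc on $c_w$, because $c_w'$ was moved into $R_w$. The cusp direction of $c_w$ points away from $F$, so this arc is an exit. If $w=1$ and $F_0$ were a disc, then regluing it along $a_1$ would give an annulus bounded by $\partial F$. This is impossible, since $F$ is connected and is not an annulus.

(3) The components of the exterior lying in $X_C$ have horizontal boundary of positive genus. The other components correspond to the components $\Omega$ of $P\setminus(F\cup S)$.

Suppose that $\Omega$ is adjacent to an arc $a_i$. Then it faces one side of $F_0$. Since $F_0$ is adjacent to both sides of $a_i$, both quadrants at $a_i$ on that side of $F$ belong to $\Omega$. So $\Omega$ faces both sides of the face of $S$ between these quadrants.

Suppose instead that $\Omega$ is adjacent to no arc. Then it misses $\partial P$, and its boundary contains a circle of $F\cap S$. This circle is homotopically non-trivial in $P$, so $\Omega$ is not a ball.

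(4) Consider the weights of a closed surface carried by $\Bb$. All sectors meeting $\partial X$ have weight zero. These include $F_0$, the strips along the arcs, and the faces of $S$ adjacent to the arcs.

At an ordinary circle $c_i'$, the sectors $A_i$ and $E_i$ merge into $F_0$, so both have weight zero. Now let $w\geq2$. The annulus attached along the lower copy $c_w$ is some $A_j$ with $j\neq w$. It merges with $F_0$ into $E_w$, so $E_w$ has weight zero. At $c_w'$, the sectors $A_w$ and $R_w$ merge into $E_w$, so they have weight zero too.

Thus, for every $w\geq1$, all the $A_i$ and $E_i$ have weight zero. At an ordinary circle $c_i$, the weight of $R_i$ is the sum of two of these weights, and so it vanishes. The surface is therefore carried by $B_P$, and it is empty by Lemma \ref{lemma: BP closed}.

(5) The train track $\partial\Bb$ consists of the longitude $\partial R$ and of $w$ branches that cross the complementary annulus, all in the same direction. So its complement consists of $w$ bigons.

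The $\mu$-coordinate of a weight system is the total weight of these $w$ branches. If this is zero and the weight system is not, then its class is a positive multiple of $\lambda$. Hence no non-zero weight system is null-homologous.

Finally, take $k=1$ and a rational $t\in(0,1)$ in \eqref{eq: weights}. This gives a positive weight system on $\partial\Bb$ whose class is
\[
\lambda+t(w\mu+m\lambda).
\]
Its slope $tw/(1+mt)$ takes every rational value in $(0,w/(m+1))$.
\end{proof}

\subsection{The branched surface $B$}
We now add a hierarchy of the exterior of $\Bb$. To avoid creating sink discs, we follow Li and Roberts \cite[Section 4]{LR} and attach each new surface to a fresh copy of the horizontal boundary.

\begin{prop}\label{prop: B}
There is a branched surface $B\subset X$ that satisfies properties (2)--(5) of Proposition \ref{prop: Bbar} and whose exterior is a product sutured manifold.
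\end{prop}

\begin{proof}
For each non-product component of the exterior of $\Bb$, choose a hierarchy as in Theorem \ref{thm: Gabai}(3), stopping as soon as a product is reached. Suppose inductively that $B_0$ satisfies (2)--(5). Let $(W,\gamma)$ be a non-product component of its exterior, and let $\Sigma$ be the next surface in the hierarchy. No component of $R(\gamma)$ is closed, by (4). None is a disc, since $W$ is taut and is not a product.

First, attach a parallel copy $U'$ of each component $U$ of $R(\gamma)$, with $\partial U'\subset\gamma$. The result $B_1$ is a splitting of $B_0$. In its exterior, $W$ is replaced by the products $U\times[0,1]$ and by a smaller copy of $W$.

Second, isotope $\Sigma$ in this copy so that the arcs of $\Sigma\cap\gamma$ miss $\partial X$, and attach it. We call the result $B_2$ and check that it satisfies (2)--(5).

(2) Attaching a sheet along $\partial_vN$ cuts thin pieces off some existing sectors, along their exits. Each thin piece has the old branch curve as an exit, and the rest of the sector has the new one. So no sink disc or half sink disc appears among the old sectors.

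Every component of $\gamma$ contains part of the vertical boundary, because the exterior meets $\partial X$ only in bigons. Hence $\Sigma$ and each $U'$ have an exit. If $\Sigma$ meets $U'$ in a non-empty well-groomed family, then each complementary piece of $U'$ lies on the positive side of one curve of the family and on the negative side of one. So each piece has an exit.

(3) The products $U\times[0,1]$ are not balls. The decomposition of $W$ along $\Sigma$ is connected, and it faces both sides of $\Sigma$. The other components of the exterior are unchanged.

(4) Since $\Sigma$ is non-separating, there is a loop that meets $B_2$ exactly once, in $\Sigma$. A closed surface in $S^3$ has zero algebraic intersection with this loop. So a closed surface carried by $B_2$ has weight zero on $\Sigma$. It is then carried by $B_1$, hence by $B_0$, and it is empty.

(5) The boundary train track changes only by the addition of branches, each parallel to a side of a complementary bigon. Its complement is still a union of bigons. Folding such a branch onto that side sends non-zero weight systems to non-zero weight systems in the same homology class. Conversely, given a positive weight system on the old track, we can move a small rational weight from the side to the new branch without changing the class.

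After finitely many steps the exterior is a product.
\end{proof}

\begin{lemma}\label{lemma: compact}
Every compact connected surface carried by $B$ has non-empty boundary of slope $0$ and negative Euler characteristic.
\end{lemma}

\begin{proof}
The boundary is non-empty by (4). By (5), no boundary curve is inessential and no two are oppositely oriented. Their sum vanishes in $H_1(X)$, so they are longitudes. The surface therefore represents a non-zero class of $H_2(X,\partial X)$. Such a class has positive Thurston norm, since $K$ is non-trivial.
\end{proof}

\begin{prop}\label{prop: laminar}
The branched surface $B$ is laminar.
\end{prop}

\begin{proof}
The exterior of $B$ is a product over a surface with no closed components, and it meets $\partial X$ in discs contained in $\gamma$. So it is irreducible, its intersection with $\partial X$ is incompressible, and $\partial_hN_B$ is incompressible and $\partial$-incompressible. Every component of $\partial_hN_B$ meets $\partial_vN_B$, so none is a sphere or a properly embedded disc. This gives conditions (1) and (3) of Definition \ref{def: laminar}.

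Condition (2) holds because $B$ is cooriented. Condition (4) follows from Lemma \ref{lemma: compact}. Condition (5) and the absence of trivial bubbles are part of Proposition \ref{prop: B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: refined}]
Let $r\in(0,w/(m+1))$ be rational. The branched surface $B$ is laminar and carries no torus. Its boundary realises $r$ and has only bigons as complementary regions. By Theorem \ref{thm: Li}, $B$ fully carries a lamination $\mathcal L$ meeting $\partial X$ in circles of slope $r$. After splitting finitely many leaves, we may assume that $\partial_hN_B\subset\mathcal L$.

Since the exterior of $B$ is a product, the interval fibers of $N_B$ extend across it. Every complementary region of $\mathcal L$ is then an interval bundle, and this bundle is trivial because $B$ is cooriented. We fill each region with the product foliation. This gives a coorientable foliation $\mathcal F$ of $X$ that meets $\partial X$ transversely in circles of slope $r$.

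Every leaf of $\mathcal F$ is a leaf of $\mathcal L$ or is parallel to one. Since $r\neq0$, Lemma \ref{lemma: compact} shows that no leaf is compact. In a compact manifold every non-compact leaf meets a closed transversal, so $\mathcal F$ is taut.
\end{proof}

\section{Applications: homology spheres}\label{sec: applications}

Lemma \ref{lemma: convexity} bounds the sum of $m_+$ and $m_-$. For coherent patterns with $w\geq 2$, this lets us go beyond the Li--Roberts interval on at least one side.

\begin{cor}\label{cor: one side}
Let $K$ be a coherent satellite with winding number $w$. Then all rational slopes in at least one of the intervals
\[
\Big(-1,\ \frac{2w}{w+1}\Big)\qquad\text{and}\qquad\Big(-\frac{2w}{w+1},\ 1\Big)
\]
are strongly realised on $K$.
\end{cor}

\begin{proof}
We have $m_++m_-\leq w-1$. So both numbers are at most $w-1$, and one of them is at most $(w-1)/2$. Now apply Theorem \ref{thm: refined}.
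\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: splices}]
When $w\geq2$ we have $2w/(w+1)>1$, and the first statement follows from Corollary \ref{cor: one side}.

The same corollary gives a strongly realised slope $r$ on $K$ with $|r|>1$. In the splice, $r$ is identified with a slope of absolute value $1/|r|<1$ on $K'$, and this slope is strongly realised by hypothesis. Both foliations restrict to fibrations of the splicing torus by circles of the same slope. After an isotopy, and after reversing one coorientation if necessary, they glue to a coorientable foliation of the splice. Each of its leaves contains a leaf of one of the two pieces, and hence meets a closed transversal.
\end{proof}

\begin{thebibliography}{BGW}

\bibitem[BM]{BM} K. L. Baker and K. Motegi, \emph{Seifert vs.\ slice genera of knots in twist families and a braid axis conjecture}, Proc. Lond. Math. Soc. 119 (2019).

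\bibitem[BC]{BC} S. Boyer and A. Clay, \emph{Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. 310 (2017).

\bibitem[BGH]{BGH} S. Boyer, C. McA. Gordon and Y. Hu, \emph{Slope detection and toroidal 3-manifolds}, arXiv:2106.14378.

\bibitem[BGW]{BGW} S. Boyer, C. McA. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013).

\bibitem[Cal]{Cal} D. Calegari, \emph{Leafwise smoothing laminations}, Algebr. Geom. Topol. 1 (2001).

\bibitem[DR]{DR} C. Delman and R. Roberts, \emph{Persistently foliar composite knots}, Algebr. Geom. Topol. 21 (2021).

\bibitem[Ga1]{G1} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. 18 (1983).

\bibitem[Ga2]{G3} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. 26 (1987).

\bibitem[GO]{GO} D. Gabai and U. Oertel, \emph{Essential laminations in 3-manifolds}, Ann. of Math. 130 (1989).

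\bibitem[Gor]{Gor} C. McA. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. 275 (1983).

\bibitem[Juh]{J} A. Juh\'asz, \emph{A survey of Heegaard Floer homology}, in New ideas in low dimensional topology, World Scientific, 2015.

\bibitem[Kri]{Kri} S. Krishna, \emph{Taut foliations, positive 3-braids, and the L-space conjecture}, J. Topol. 13 (2020).

\bibitem[Li1]{L1} T. Li, \emph{Laminar branched surfaces in 3-manifolds}, Geom. Topol. 6 (2002).

\bibitem[Li2]{L2} T. Li, \emph{Boundary train tracks of laminar branched surfaces}, Proc. Sympos. Pure Math. 71, Amer. Math. Soc., 2003.

\bibitem[LR]{LR} T. Li and R. Roberts, \emph{Taut foliations in knot complements}, Pacific J. Math. 269 (2014); arXiv:1211.3066.

\bibitem[Lyu]{Lyu} Q. Lyu, \emph{$(1,1)$ non-L-space knots are persistently foliar}, arXiv:2510.11533.

\bibitem[Mas]{Mas} T. Massoni, \emph{Taut foliations through a contact lens}, arXiv:2608.29989.

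\bibitem[MZ]{MZ} T. Massoni and J. Zung, \emph{Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.

\bibitem[Nie]{Nie} Z. Nie, \emph{Positive braid closures and taut foliations}, arXiv:2602.17863.

\bibitem[Ro1]{R1} R. Roberts, \emph{Taut foliations in punctured surface bundles, I}, Proc. London Math. Soc. 82 (2001).

\bibitem[Ro2]{R2} R. Roberts, \emph{Taut foliations in punctured surface bundles, II}, Proc. London Math. Soc. 83 (2001).

\bibitem[Thu]{Th} W. P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339.

\end{thebibliography}

\end{document}
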